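\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Exact quantization condition for two harmonically trapped atoms
with spin-orbit and Raman coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-orbit coupling ties the center-of-mass motion of two trapped atoms to
their relative motion. For non-zero Raman coupling, the spectrum has so far
been obtained from perturbation theory or from truncated basis set expansions.
This paper derives an explicit quantization condition that gives the spectrum
of two atoms with zero-range interaction in terms of the single-atom
eigenstates. It holds in one, two and three dimensions, for any harmonic trap,
any spin-orbit coupling linear in the momentum, any Raman coupling and
detuning, and spin-dependent scattering lengths. A universal weight function
makes the condition converge exponentially in the energy cutoff, with explicit
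upper and lower bounds for the levels. In contrast, we prove that for two
fermions in one dimension the established expansion in eigenstates for
vanishing Raman coupling converges at best as a power law.
\end{abstract}
\maketitle

Two atoms in a harmonic trap are the basic building block of ultracold
few-body physics. For zero-range interactions, their energies are the roots of
a transcendental equation. This equation is known for isotropic traps in 1D,
2D and 3D~\cite{Busch}, for axisymmetric traps~\cite{Idziaszek} and for fully
anisotropic traps~\cite{Chen}. In each case the center of mass separates, and
a single function of the energy determines the spectrum for all scattering
lengths.

Spin-orbit and Raman coupling destroy this separability. Guan, Yin, Gharashi
and Blume~\cite{Guan14} solved the 1D problem for vanishing Raman coupling
strength $\Omega$. They treated $\Omega\neq0$ by diagonalizing the Hamiltonian
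in a truncated set of $\Omega=0$ eigenstates. Related studies address weak
spin-orbit coupling~\cite{Yin}, weak interactions~\cite{Zhu} and the spin
structure~\cite{Guan15}. Diagonalization has also been applied to
spin-dependent interactions in 1D~\cite{Usui} and to isotropic 3D
traps~\cite{Schillaci}. In the latter work, about $36\,000$ states were used
for Rashba coupling, with level shifts below $10^{-2}\hbar\omega$ per added
shell. A general obstacle is the singularity of the wave function at contact.
It limits the 1D oscillator basis to errors of order $\Lambda^{-1/2}$, where
$\Lambda$ is the energy cutoff~\cite{Grining,Brauneis}. Existing renormalized
and transcorrelated interactions improve the exponent, but the convergence
remains algebraic~\cite{Jeszenszki18,Jeszenszki19}.

This paper extends the transcendental equation of Ref.~\cite{Busch} to
arbitrary spin-orbit and Raman coupling in 1D, 2D and 3D. The function of the
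energy is replaced by a matrix, Eq.~(\ref{Gtilde}), whose entries are weighted
sums over products of single-atom states. Our main result,
Eqs.~(\ref{main}) and (\ref{eta}), shows that this matrix yields all levels,
with their multiplicities, up to an explicit error that decreases
exponentially with the cutoff. The cutoff thus grows only linearly with the
number of correct digits. To our knowledge, neither exponential convergence
nor two-sided error bounds have been established for this system before.

Several of our tools are standard. The reduction of a zero-range problem to
the Green's function at contact is Krein's
method~\cite{Albeverio,Posilicano,Akbas}. Splitting an imaginary-time integral
into two parts is familiar from Refs.~\cite{Luscher,Strohmaier,Chen}, and our
weight function is a form of Richardson extrapolation, akin to the filters of
spectral methods~\cite{Gottlieb}. Complex-time continuations of the
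single-particle Rabi propagator were studied in Ref.~\cite{Reyes}. The new
point is that the short-time expansion of the two-atom propagator at contact
converges, with explicit bounds, even for non-Abelian spin-orbit coupling. The
short-time part can therefore be eliminated without being computed.

The model consists of two atoms of equal mass $m$, each with finitely many
internal states, in $d=1$, $2$ or $3$ dimensions. We set $\hbar$, $m$ and the
largest trap frequency equal to one, and denote the smallest trap frequency by
$\omega_0$. Without interaction, the Hamiltonian is
\begin{equation}
H_0=\sum_{j=1}^2\left\{\sum_{i=1}^d\left[
\frac{p_{ji}^2+\omega_i^2x_{ji}^2}{2}+S_i^{(j)}p_{ji}\right]+Z^{(j)}\right\},
\end{equation}
where $S_i$ and $Z$ are arbitrary Hermitian spin matrices. Their strengths are
measured by $\kappa=\sum_i\|S_i\|$ and $z=2\|Z\|$, where $\|\cdot\|$ is the
operator norm. Reference~\cite{Guan14} corresponds to $d=1$,
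$S_1=k_{\rm so}\sigma_z$ and $Z=(\Omega\sigma_x+\delta\sigma_z)/2$. In the
coordinates ${\bf r}=({\bf x}_1-{\bf x}_2)/\sqrt2$ and
${\bf R}=({\bf x}_1+{\bf x}_2)/\sqrt2$, with momenta ${\bf p}$ and ${\bf P}$,
\begin{equation}
H_0=h+C+{\bf A}\cdot{\bf p}+{\bf B}\cdot{\bf P}+Z_{12}.
\end{equation}
Here $h$ and $C$ are the relative and center-of-mass oscillators,
$A_i=(S_i^{(1)}-S_i^{(2)})/\sqrt2$, $B_i=(S_i^{(1)}+S_i^{(2)})/\sqrt2$ and
$Z_{12}=Z^{(1)}+Z^{(2)}$. Both $\sum_i\|A_i\|$ and $\sum_i\|B_i\|$ are at most
$\sqrt2\kappa$.

The interaction acts in a subspace ${\cal S}$ of the two-atom spin space. For
identical atoms, all states, including those in ${\cal S}$, are restricted to
the appropriate exchange symmetry. A wave function may have a source
$\tau^\dagger f=\delta({\bf r})f({\bf R})$, with $f$ taking values in
${\cal S}$. The interacting Hamiltonian acts as
$H\Psi=H_0\Psi-\tau^\dagger f$, and the result must be square integrable. The
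part of $\Psi$ that is even in ${\bf r}$ behaves as
\begin{equation}
u_d(r)f+\Psi_{\rm reg}+o(1),\qquad
u_1=0,\quad u_2=-\frac{\ln r}{\pi},\quad u_3=\frac1{2\pi r}.
\label{short}
\end{equation}
We write $\tau\Psi$ for the component of $\Psi_{\rm reg}$ in ${\cal S}$ and
impose the boundary condition
\begin{equation}
\tau\Psi=-\alpha f,
\label{bc}
\end{equation}
where $\alpha$ is a Hermitian matrix on ${\cal S}$. Its eigenvalues are
$\sqrt2/g$ for the 1D potential $g\delta(x_1-x_2)$,
$-\ln(a_{\rm 2D}/\sqrt2)/\pi$ in 2D and $1/(\sqrt2\pi a_{\rm 3D})$ in 3D. In
3D this is the modified Bethe-Peierls condition of Ref.~\cite{Zhang}, whose
anisotropic term is odd in ${\bf r}$.

More precisely, $H=C+{\bf B}\cdot{\bf P}+H_{\rm rel}$, where $H_{\rm rel}$ is
the operator $H_{\rm rel}^0=h+{\bf A}\cdot{\bf p}+Z_{12}$ subject to
Eq.~(\ref{bc}). A point interaction of this kind is self-adjoint and bounded
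below provided that the regular part of the Green's function exists and is
Hermitian~\cite{Albeverio,Posilicano}. Equation~(\ref{split}) below, with
${\bf B}=0$, verifies this. We denote a common lower bound of $H_{\rm rel}$
and $H_{\rm rel}^0$ by $e_*$ and the number of eigenenergies of $H$ below $E$
by $N(E)$. Throughout, we fix an arbitrary energy window $|E|\le{\cal E}$.

The derivation has four steps. We truncate the center-of-mass motion in the
interaction, bound the propagator at complex times, evaluate the Green's
function at contact, and count the levels.

For the first step, let $Q_n$ project onto the states with at least $n$
center-of-mass quanta, and let $\Pi=1-Q_{M+1}$. We define $H^{(M)}$ by keeping
the interaction only in the range of $\Pi$, and denote its counting function
by $N^{(M)}(E)$. Let $K$ stand for either $H$ or $H^{(M)}$. The only term of
$K$ that changes the number of center-of-mass quanta is ${\bf B}\cdot{\bf P}$.
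It connects the shells $n-1$ and $n$ with norm at most $\kappa\sqrt n$.
Completing the square gives $C/2+{\bf B}\cdot{\bf P}\ge-2\kappa^2$. Hence, on
the range of $Q_n$,
\begin{equation}
Q_nKQ_n\ge{\cal E}+\frac{\omega_0n}{4}\quad\text{for}\quad
n\ge n_0=\max\left\{1,\left\lceil
\frac{4({\cal E}+2\kappa^2-e_*)}{\omega_0}\right\rceil\right\}.
\label{gap}
\end{equation}
Let ${\cal P}$ project onto the eigenstates of $K$ below ${\cal E}$. The
operator $Y=Q_n{\cal P}$ obeys $(Q_nKQ_n)Y-Y(K{\cal P})=Y'$, where
$Y'=-Q_n{\bf B}\cdot{\bf P}(1-Q_n){\cal P}$. Therefore
$Y=\int_0^\infty e^{-uQ_nKQ_n}Y'e^{uK{\cal P}}du$, and Eq.~(\ref{gap}) gives
\begin{equation}
\|Q_n{\cal P}\|\le\frac{4\kappa}{\omega_0\sqrt n}\|Q_{n-1}{\cal P}\|,
\qquad
\|Q_M{\cal P}\|^2\le q_M\equiv\prod_{n=n_0}^M\frac{16\kappa^2}{\omega_0^2n}.
\label{qM}
\end{equation}
From now on we take $M\ge n_0$ so large that $q_M\le1/2$.

Let $\Psi$ be a normalized combination of eigenstates of $K$ below
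$E\le{\cal E}$, and abbreviate $Q=Q_{M+1}$. Then
\begin{equation}
\langle\Pi\Psi|K-E|\Pi\Psi\rangle=\langle\Psi|K-E|\Psi\rangle
-\langle Q\Psi|K-E|Q\Psi\rangle
-2\,{\rm Re}\langle Q\Psi|{\bf B}\cdot{\bf P}|\Pi\Psi\rangle .
\end{equation}
The first term on the right is negative and the second is not positive. The
third is at most
$2\kappa\sqrt{M+1}\,\|Q\Psi\|\,\|Q_M\Psi\|\le8\kappa^2q_M/\omega_0$. Moreover,
$\|\Pi\Psi\|^2\ge1/2$, and $H$ and $H^{(M)}$ act identically on $\Pi\Psi$. The
min-max principle, applied for both choices of $K$, yields
\begin{equation}
N(E)\le N^{(M)}(E+\eta_1),\qquad N^{(M)}(E)\le N(E+\eta_1),\qquad
\eta_1=\frac{16\kappa^2q_M}{\omega_0}.
\label{cm}
\end{equation}

The second step concerns the propagator
${\cal K}_t({\bf r})=\Pi\langle{\bf r}|e^{-tH_0}|{\bf 0}\rangle\Pi$, where the
bra and ket are relative position states. With
$V={\bf A}\cdot{\bf p}+{\bf B}\cdot{\bf P}+Z_{12}$ and the notation
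$O(t)=e^{t(h+C)}Oe^{-t(h+C)}$, the Dyson series reads
\begin{equation}
e^{-tH_0}=e^{-t(h+C)}\sum_{n=0}^\infty(-t)^n
\int_{1>\xi_1>\cdots>\xi_n>0}V(t\xi_1)\cdots V(t\xi_n)\,d^n\xi .
\end{equation}
For $t>0$ it converges even between position states, because $V$ is linear in
the ladder operators and one of the $n+1$ time steps is at least $t/(n+1)$. We
now bound its terms for complex $t$ in the disk ${\cal D}$ defined by
$|t-1|\le2$. Each term is a product of a spin matrix, a relative amplitude and
a center-of-mass operator. Consider the terms with $n_1$ factors
${\bf A}\cdot{\bf p}$, $n_2$ factors ${\bf B}\cdot{\bf P}$ and $n_3$ factors
$Z_{12}$. Their orderings and the integration volume give the weight
$|t|^{n_1+n_2+n_3}/(n_1!\,n_2!\,n_3!)$. The bound thus factorizes into three
sums, and the sum over $n_3$ is at most $e^{3z}$.

For the relative amplitude we use the oscillator identity
\begin{equation}
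p_i(t')=\frac{\imath\omega_i}{\sinh\omega_it}
\left\{\cosh(\omega_it')\,\hat r_i(t)-\cosh[\omega_i(t-t')]\,\hat r_i\right\},
\end{equation}
together with $[\hat r_i,\hat r_i(t)]=\sinh(\omega_it)/\omega_i$. We move
$\hat r_i$ to the right, where it annihilates $|{\bf 0}\rangle$, and
$\hat r_i(t)$ to the left, where it becomes the number $r_i$. The result is
\begin{equation}
\langle{\bf r}|e^{-th}|{\bf 0}\rangle=\prod_{i=1}^d
\left(\frac{\omega_i}{2\pi\sinh\omega_it}\right)^{1/2}
e^{-\omega_ir_i^2\coth(\omega_it)/2}
\label{mehler}
\end{equation}
times a sum over partial pairings. An unpaired momentum, and a pair with equal
indices at times $t'$ (left) and $t''$ (right), contribute
\begin{equation}
\frac{\imath\omega_ir_i\cosh\omega_it'}{\sinh\omega_it}
\qquad\text{and}\qquad
\frac{\omega_i\cosh[\omega_i(t-t')]\cosh\omega_it''}{\sinh\omega_it},
\label{wick}
\end{equation}
respectively. At ${\bf r}=0$ only the complete pairings survive, and there are
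at most $(n_1-1)!!$ of them. The point $y=\omega_it$ lies in ${\cal D}$, so
that $|\sinh y|^2=\sinh^2{\rm Re}\,y+\sin^2{\rm Im}\,y$ implies
$|y/\sinh y|\le2/\sin2<2.2$. The product of the two hyperbolic cosines is at
most $\cosh{\rm Re}\,y\le(1+|\sinh y|^2)^{1/2}$ in modulus. A pair multiplied
by $t^2$ is therefore bounded by $3(9+2.2^2)^{1/2}<11.2$. Including the factor
$\sqrt2\kappa$ per momentum, the sum over $n_1$ is at most
$e^{11.2\kappa^2}$.

For the center of mass we normal order the product of the operators
$P_i(t')=\imath\sqrt{\omega_i/2}\,
(e^{\omega_it'}a_i^\dagger-e^{-\omega_it'}a_i)$, and move $e^{-tC}$ between
the creation and annihilation operators. Let $\mu=\max(1,e^{-{\rm Re}\,t})$.
Each contraction is at most $\mu/2$. Between the projectors $\Pi$, each
remaining ladder operator contributes at most $\mu\sqrt{M/2}$, and $e^{-tC}$
contributes at most $e^{M+3/2}$. There are $n_2!/(2^ll!\,l'!\,l''!)$ terms
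with $l$ contractions, $l'$ creation and $l''$ annihilation operators. The sum
over $n_2$ is thus at most
\begin{equation}
\exp\left(M+\tfrac32+\tfrac12\kappa^2|t|^2\mu+2\kappa|t|\mu\sqrt M\right)
\le\exp\left(M+\tfrac32+\tfrac92\kappa^2+6\kappa\sqrt M\right).
\end{equation}
Here we used $|t|\mu\le3$. For ${\rm Re}\,t<0$ this follows from
$|t|^2\le3+2\,{\rm Re}\,t\le e^{2+2{\rm Re}\,t}$.

Let $|\beta\rangle$ and $\epsilon_\beta$ denote the eigenstates and
eigenenergies of $H_0$, which are (anti)symmetrized products and sums of
single-atom ones. We define $y_\beta=\epsilon_\beta-E$ and the contact
amplitudes $v_\beta=\Pi\tau|\beta\rangle$. The $v_\beta$ are column vectors
with $\binom{M+d}{d}\dim{\cal S}$ components. For $t>0$, the restriction of
$(2\pi t)^{d/2}e^{tE}{\cal K}_t({\bf 0})$ to ${\cal S}$ is
\begin{equation}
F(t)=(2\pi t)^{d/2}\sum_\beta e^{-ty_\beta}v_\beta v_\beta^\dagger .
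\label{F}
\end{equation}
The three sums above, together with a factor $2.2^{3/2}$ from
Eq.~(\ref{mehler}), show that $F$ continues analytically to ${\cal D}$, with
$F(0)=1$ and
\begin{equation}
\|F(t)\|\le e^s,\qquad s=(\sqrt M+4\kappa)^2+3(z+{\cal E}+1).
\label{s}
\end{equation}

In the third step we evaluate the Green's function. Suppose that $E$ is not
one of the $\epsilon_\beta$. An eigenstate of $H^{(M)}$ with energy $E$ then
has the form
\begin{equation}
\Psi_f=(H_0-E)^{-1}\tau^\dagger f
=\sum_\beta\frac{v_\beta^\dagger f}{y_\beta}\,|\beta\rangle,\qquad f=\Pi f.
\label{psif}
\end{equation}
Defining the matrix $G(E)$ by $G(E)f=\Pi\tau\Psi_f$, the boundary condition
becomes $[\alpha+G(E)]f=0$. For $0<T<3$ we write
\begin{equation}
\frac1{H_0-E}=\frac{e^{-T(H_0-E)}}{H_0-E}+\int_0^Te^{-t(H_0-E)}dt .
\end{equation}
The first term gives a function that is continuous at ${\bf r}=0$. For the
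second we return to the Dyson series, now with real $t$ and $r\le1$. Including
its factor $t$, each unpaired momentum in Eq.~(\ref{wick}) is $O(r)$ and odd
in ${\bf r}$. Each pair and each of the other factors is $O(t)$. The even part
of $e^{tE}{\cal K}_t({\bf r})$ is therefore
$(2\pi t)^{-d/2}e^{-r^2/(2t)}[1+O(t+r^2)]$. The correction is $O(t^{1-d/2})$
uniformly in $r$, so its limit $r\to0$ can be taken under the integral. The
leading term integrates to $u_d(r)+c(T)+o(1)$. With $\nu=1-d/2$, we have
$c(T)=T^\nu/[\nu(2\pi)^{d/2}]$ for $d=1,3$ and
$c(T)=[\ln(2T)-\gamma_{\rm E}]/(2\pi)$ for $d=2$, where $\gamma_{\rm E}$ is
Euler's constant. This establishes the form (\ref{short}) and gives
\begin{eqnarray}
G(E)&=&c(T)+\sum_\beta\frac{e^{-Ty_\beta}}{y_\beta}v_\beta v_\beta^\dagger
+T^{1+\nu}J(T),\label{split}\\
J(T)&=&\frac1{(2\pi)^{d/2}}\int_0^1\xi^\nu\,\frac{F(\xi T)-1}{\xi T}\,d\xi .
\end{eqnarray}
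The function $J$ is analytic in ${\cal D}$. Since $|t|\ge1$ on the boundary of
${\cal D}$, the maximum principle and Eq.~(\ref{s}) give
$\|J\|\le(e^s+1)/[(1+\nu)(2\pi)^{d/2}]<0.3\,e^s$ throughout the disk.

The left-hand side of Eq.~(\ref{split}) does not depend on $T$. We exploit
this by applying, for $L\ge1$, the operator
\begin{equation}
D_L=\prod_{j=1}^L\left(1-\frac{T\partial_T}{j+\nu}\right)
=\frac{(-1)^L\lambda_L}{L!}\,T^{L+1+\nu}\,\partial_T^L\,T^{-1-\nu},
\qquad\lambda_L=\prod_{j=1}^L\frac{j}{j+\nu},
\end{equation}
with $\lambda_0=1$. The two forms agree because they agree on every power of
$T$. The first shows that $D_L$ preserves constants, multiplies $T^\nu$ by
$\lambda_L$ and, for $\nu=0$, shifts $\ln T$ by $-\sum_{j\le L}1/j$. The
second gives its action on the exponentials, by the Leibniz rule, and on the
last term of Eq.~(\ref{split}). At $T=1$ we find
\begin{equation}
G(E)=c_L+\sum_\beta\frac{w_L(y_\beta)}{y_\beta}v_\beta v_\beta^\dagger
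+(-1)^L\lambda_L\frac{J^{(L)}(1)}{L!},
\label{exact}
\end{equation}
where
\begin{equation}
w_L(y)=e^{-y}\sum_{n=0}^L\frac{\lambda_L}{\lambda_{L-n}}\frac{y^n}{n!},
\qquad
c_L=\begin{cases}
\lambda_L/[\nu(2\pi)^{d/2}],&d=1,3,\\[2pt]
\left(\ln2-\gamma_{\rm E}-\sum_{j=1}^L1/j\right)/(2\pi),&d=2.
\end{cases}
\label{w}
\end{equation}
Both $w_L$ and $c_L$ depend only on $L$ and $d$. Dropping the last term of
Eq.~(\ref{exact}) and cutting off the sum defines the finite expression
\begin{equation}
\tilde G(E)=c_L+\sum_{\epsilon_\beta\le3L+{\cal E}}
\frac{w_L(\epsilon_\beta-E)}{\epsilon_\beta-E}\,v_\beta v_\beta^\dagger .
\label{Gtilde}
\end{equation}

Both omissions are exponentially small. The ratios $\lambda_L/\lambda_{L-n}$
are at most $1$ for $d=1,2$ and at most $4^L/\binom{2L}{L}\le2\sqrt L$ for
$d=3$. Cauchy's estimate on ${\cal D}$ therefore bounds the last term of
Eq.~(\ref{exact}) by $0.6\sqrt L\,2^{-L}e^s$. The omitted states have
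$y_\beta>3L$. For such $y$, the inequalities
$\sum_{n\le L}y^n/n!\le3^Le^{y/3}$ and $3e^{-9/5}<1/2$ give
\begin{equation}
0<\frac{w_L(y)}{y}\le\frac{2}{3\sqrt L}\,2^{-L}e^{-y/15}.
\end{equation}
By Eqs.~(\ref{F}) and (\ref{s}) at $t=1/15$, these states contribute at most
$\frac23(15/2\pi)^{3/2}2^{-L}e^s<2.5\times2^{-L}e^s$ in norm. Altogether,
\begin{equation}
\|G(E)-\tilde G(E)\|<4\sqrt L\,2^{-L}e^s .
\label{Gerror}
\end{equation}
This bound does not deteriorate near the poles $E=\epsilon_\beta$.

The fourth step converts Eq.~(\ref{Gerror}) into a statement about energies.
The resolvent identity gives $f^\dagger G'(E)f=\|\Psi_f\|^2>0$. Let $\phi_0$
be the ground state of $h$, so that $\phi_0({\bf 0})^2\ge(\omega_0/\pi)^{d/2}$.
We have
$\langle(H_0-E)\phi_0f|\Psi_f\rangle=\phi_0({\bf 0})\|f\|^2$ and
\begin{equation}
\|(H_0-E)\phi_0f\|\le\left(M+3+\kappa+2\kappa\sqrt{M+1}+z+{\cal E}\right)\|f\|
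\le s\|f\|.
\label{test}
\end{equation}
The Cauchy-Schwarz inequality then shows that, within the window,
\begin{equation}
\|\Psi_f\|\ge\frac{\phi_0({\bf 0})}{s}\|f\|,\qquad
G'(E)\ge b\equiv\frac{(\omega_0/\pi)^{d/2}}{s^2}.
\label{slope}
\end{equation}

Let $N_0(E)$ count the $\epsilon_\beta$ below $E$, and let $n_+$ count the
positive eigenvalues of a matrix. We claim that, for any constant Hermitian
matrix $\alpha'$ and any $0\le b'<b$, the function
\begin{equation}
N_0(E)+n_+[\alpha'+G(E)-b'E]
\label{mono}
\end{equation}
does not decrease within the window. Between poles the matrix increases
strictly, so the function jumps upward by the dimension of the kernel. Near a
level $\epsilon$ of $H_0$ with degeneracy $m_0$, write
$G=\rho/(\epsilon-E)+G_{\rm reg}$. The residue
$\rho=\sum_{\epsilon_\beta=\epsilon}v_\beta v_\beta^\dagger$ has rank
$m_1\le m_0$. On the range of $\rho$, the matrix changes from positive to
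negative definite as $E$ passes $\epsilon$. The Schur complement of this block
is analytic at $\epsilon$ and inherits a slope of at least $b-b'$. At
$\epsilon$ it equals the compression of $\alpha'+G_{\rm reg}-b'\epsilon$ to
$\ker\rho$. If this compression has a kernel of dimension $m_2$, the function
(\ref{mono}) jumps by $m_0-m_1+m_2\ge0$. This proves the claim.

For $\alpha'=\alpha$ and $b'=0$, the argument applies at all energies, and the
jumps are the multiplicities of the levels of $H^{(M)}$. Away from the poles
this follows from Eq.~(\ref{psif}). At a pole, the equation
$(H_0-\epsilon)\Psi=\tau^\dagger f$ is solvable exactly if $f\in\ker\rho$, and
the solution contains a free term
$\sum_{\epsilon_\beta=\epsilon}\gamma_\beta|\beta\rangle$. The boundary
condition reads $(\alpha+G_{\rm reg})f+\sum\gamma_\beta v_\beta=0$ and has
$m_2+m_0-m_1$ independent solutions. It remains to fix the additive constant.
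As $E\to-\infty$, the matrix $G$ tends to zero from above for $d=1$. For
$d=2,3$ it tends to $-\infty$, because Eq.~(\ref{split}) equals
$\int_0^T(2\pi t)^{-d/2}(e^{tE}-1)dt+O(1)$. Consequently,
\begin{equation}
N^{(M)}(E)=N_0(E)+n_+[\alpha+G(E)]-n_* .
\end{equation}
Here $n_*=0$ for $d=2,3$. For $d=1$, $n_*$ is $M+1$ times the number of
non-negative eigenvalues of $\alpha$.

We now replace $G$ by the finite sum (\ref{Gtilde}) and define
\begin{equation}
\tilde N(E)=N_0(E)+n_+[\alpha+\tilde G(E)]-n_* .
\end{equation}
Let $\eta_2=4\sqrt L\,2^{-L}e^s/b$. By Eq.~(\ref{Gerror}) we can choose $b'<b$
and $\eta'<\eta_2$ such that $E\pm\eta'$ are not poles and
$G(E)-b'\eta'\le\tilde G(E)\le G(E)+b'\eta'$. We take the constant matrix
$\alpha'=\alpha+b'(E\pm\eta')$ and compare the values of (\ref{mono}) at $E$
and at $E\pm\eta'$. This gives
$N^{(M)}(E-\eta_2)\le\tilde N(E)\le N^{(M)}(E+\eta_2)$.

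Combining these inequalities with Eq.~(\ref{cm}) yields our main result.
\emph{Let $L\ge1$, $M\ge n_0$ and $q_M\le1/2$, with $n_0$, $q_M$ and $s$
defined in Eqs.~(\ref{gap}), (\ref{qM}) and (\ref{s}). For every $E$ with
$|E|\le{\cal E}-\eta$ that is not a non-interacting level,}
\begin{equation}
N(E-\eta)\le\tilde N(E)\le N(E+\eta),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\eta=4\left(\frac{\pi}{\omega_0}\right)^{d/2}s^2e^s\sqrt L\,2^{-L}
+\frac{16\kappa^2}{\omega_0}\,q_M .
\label{eta}
\end{equation}
Thus $\tilde N(E)\ge j$ proves that the $j$th eigenenergy lies below $E+\eta$,
and $\tilde N(E)<j$ proves that it is at least $E-\eta$. No level is missed
and none is spurious. The choice $M=\lceil2L/\ln L\rceil$ gives $s=o(L)$ and
$q_M\le e^{-2L+o(L)}$, and hence
\begin{equation}
\eta=2^{-L+o(L)} .
\end{equation}
Away from the non-interacting levels, $\tilde N$ changes only at the roots of
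\begin{equation}
\det[\alpha+\tilde G(E)]=0 .
\label{det}
\end{equation}
Equation~(\ref{det}), in the limit $L\to\infty$, is the exact quantization
condition. If $\alpha$ is a number, the eigenvalues of $-\tilde G(E)$ give the
interaction strengths at which $E$ is a level.

The eigenstates converge at the same rate. Let $E$ be a root of
Eq.~(\ref{det}) in the window, with null vector $f$ normalized such that
$\|\Psi_f\|=1$. The function
$\Psi'=\Psi_f-\phi_0\,(\alpha+G)f/\phi_0({\bf 0})$ satisfies the boundary
condition of $H^{(M)}$. By Eqs.~(\ref{Gerror})--(\ref{slope}), both
$\Psi'-\Psi_f$ and $\zeta=(H^{(M)}-E)\Psi'$ have norm at most $\eta_2$.
Applying $Q_n$ to the definition of $\zeta$ and using Eq.~(\ref{gap}), we get
for $n\ge n_0$
\begin{equation}
\|Q_n\Psi'\|\le\frac{4\kappa}{\omega_0\sqrt n}\|Q_{n-1}\Psi'\|
+\frac{4\eta_2}{\omega_0n},
\end{equation}
so that $\|Q_M\Psi'\|=O(\sqrt{q_M}+\eta_2)$. The state $\Pi\Psi'$ lies in the
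domain of $H$, and $(H-E)\Pi\Psi'=\Pi\zeta+[{\bf B}\cdot{\bf P},\Pi]\Psi'$ has
norm at most $\eta_2+\kappa\sqrt{M+1}\,\|Q_M\Psi'\|$. With the above choice of
$M$, the component of $\Psi_f$ along the exact eigenstates whose energies
differ from $E$ by more than a fixed amount is therefore at most
$2^{-L+o(L)}$. The sum in Eq.~(\ref{psif}) is not truncated here, since its
tail builds up the singularity at contact.

As an example, we return to the model of Ref.~\cite{Guan14}. Here
$\kappa=|k_{\rm so}|$, $z=\sqrt{\Omega^2+\delta^2}$ and $\omega_0=1$. One may
take $e_*=-k_{\rm so}^2-z$, lowered by the binding energy $g^2/4$ if $g<0$.
The single-atom problem is the quantum Rabi model~\cite{Hu}, whose energies
$e_a$ and spinors $\psi_a$ are known from Braak's solution~\cite{Braak}. For
two fermions ${\cal S}$ is the singlet, and Eq.~(\ref{det}) becomes
\begin{equation}
\det_{0\le n,n'\le M}\left[
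\left(\frac{\sqrt2}{g}+\sqrt{\frac2\pi}\,\lambda_L\right)\delta_{nn'}
+\sum_{a<a'}\frac{w_L(e_a+e_{a'}-E)}{e_a+e_{a'}-E}\,
v_{aa',n}\,v_{aa',n'}^*\right]=0 .
\end{equation}
The sum is restricted to $e_a+e_{a'}\le3L+{\cal E}$, and
\begin{equation}
v_{aa',n}=\int\Phi_n(R)
\left[\psi_{a\uparrow}\psi_{a'\downarrow}
-\psi_{a\downarrow}\psi_{a'\uparrow}\right](R/\sqrt2)\,dR,
\end{equation}
where the $\Phi_n$ are oscillator functions. For bosons the matrix has
dimension $3(M+1)$. As a check, set $k_{\rm so}=\Omega=\delta=0$ and
$E=n+2q+1$. Then $G$ is diagonal, and
$G_{nn}=\int_0^\infty e^{(2q+1/2)t}(2\pi\sinh t)^{-1/2}dt
=\Gamma(-q)/[2\Gamma(1/2-q)]$ for $q<0$ and, by continuation, for all $q$. The
condition $\sqrt2/g+G_{nn}=0$ is the equation of Ref.~\cite{Busch}.

The expansion of Ref.~\cite{Guan14} cannot converge exponentially for two
fermions, even with exact matrix elements. To show this, let $g$ be finite and
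$gk_{\rm so}\Omega\neq0$. The unitary transformation
$\exp(\imath k_{\rm so}\sum_jx_j\sigma_z^{(j)})$ turns the basis of that work
into the eigenbasis of $H_{\rm sr}=h+C+g\delta(x_1-x_2)$. It turns $H$ into
$H_{\rm sr}-k_{\rm so}^2+W$, where
\begin{equation}
W=\frac12\sum_{j=1}^2\left[\Omega\,\sigma_x^{(j)}\cos(2k_{\rm so}x_j)
-\Omega\,\sigma_y^{(j)}\sin(2k_{\rm so}x_j)+\delta\,\sigma_z^{(j)}\right].
\end{equation}
Suppose that the weight of an eigenstate $\Psi$ in the basis states above the
energy $\Lambda$ is $O(\Lambda^{-p})$ for some $p>5$. Then $\Psi$ lies in the
domain of $|H_{\rm sr}|^{5/2}$. Hence $H_{\rm sr}\Psi$ and $H_{\rm sr}^2\Psi$
have finite kinetic energy and cannot jump across $r=0$. The same holds for
$H_{\rm sr}W\Psi$, because $W\Psi=(E+k_{\rm so}^2-H_{\rm sr})\Psi$. For
$r\neq0$, however,
\begin{equation}
H_{\rm sr}W\Psi=WH_{\rm sr}\Psi-\nabla W\cdot\nabla\Psi
-\tfrac12(\nabla^2W)\Psi ,
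\end{equation}
and $\partial_r\Psi$ jumps by $\sqrt2g\Psi(0,R)$ while $\partial_R\Psi$ does
not jump. It follows that $(\partial_rW)\Psi=0$ at $r=0$. There,
$\partial_rW=k_{\rm so}\Omega\,
(\sigma_{\bf n}^{(1)}-\sigma_{\bf n}^{(2)})/\sqrt2$ for an $R$-dependent unit
vector ${\bf n}$. This matrix does not annihilate the singlet. Thus
$\Psi(0,R)=0$, and $\Psi$ is a non-interacting eigenstate. For every other
fermionic eigenstate, the discarded weight is not $O(\Lambda^{-p})$ for any
$p>5$. If the state is the non-degenerate lowest one of its symmetry class,
the same is true of the energy error, which is at least the gap times this
weight.

In summary, we derived a quantization condition for two harmonically trapped
atoms with zero-range interaction and arbitrary linear spin-orbit coupling,
Raman coupling and detuning in one, two and three dimensions. It converges
exponentially for the energies and the eigenstates, and it encloses each level
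between explicit bounds. The condition is a limit of finite determinants and
not a closed form, and the bounds treat the single-atom eigenstates as exact
input. The constants have not been optimized: Eq.~(\ref{eta}) becomes
informative only once $L$ exceeds roughly $s/\ln2$. We have not evaluated the
condition numerically. Whether a similar weight function exists for three
atoms remains open.

\end{document}
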